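\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Proof{\noindent {\it Proof -- }}
\def\Sym{{\bf Sym}}
\def\PP{\mathring{\mathcal P}}
\def\GP{{\mathcal P}}
\def\SG{{\mathfrak S}}
\def\C{{\mathbb C}}
\def\dwna{\mathord{\downarrow}}
\def\lprod{\prod^{\leftarrow}_{r\,\nmid\, i}}

\title[Idempotents of the higher order peak algebras]
{Idempotents of the higher order peak algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Novelli, Saliola and Thibon which
describes, by a generating series and by an induction, a complete system of
orthogonal idempotents of the unital higher order peak algebras. The argument
consists in rescaling the factors of one grouplike series. It also settles
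their conjecture on the Cartan invariants, for every order.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{descent set} of a permutation records the positions where it
decreases, and its \emph{peak set} retains the descents which come right after
an ascent. Summing the elements of $\SG_n$ over the fibers of either statistic
produces a subalgebra of the group algebra: the \emph{descent algebra}
\cite{So} in the first case, and the \emph{peak algebra} in the second one.

Both can be studied inside the algebra $\Sym$ of noncommutative symmetric
functions \cite{NCSF1}, where the peak algebras form the image of the
$(1-q)$-transform of \cite{NCSF2} at $q=-1$. Krob and Thibon \cite{KT} replaced
$-1$ by a primitive $r$-th root of unity. Aguiar, Novelli and Thibon \cite{ANT}
then enlarged the resulting \emph{higher order peak algebras} to unital
algebras $\GP_n^{(r)}$, the case $r=2$ being that of \cite{ABN}.

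The main theorem of Novelli, Saliola and Thibon
\cite[Theorems 5.3 and 5.4]{NST} states that certain products of
\emph{Zassenhaus elements of level $r$} form a complete system of orthogonal
idempotents of $\GP_n^{(r)}$, and that they are computed by an induction
modelled on that of \cite{Sal}. Its proof combines a case analysis of internal
products with a general theorem on Lie idempotents, a basis theorem of
\cite{KT}, and the description of the radical of the descent algebra.

We prove the whole statement (Theorems \ref{thm-idem} and \ref{thm-ind} below)
without any of these ingredients. The Zassenhaus elements are defined by a
factorization of the series $\sigma_1$. Since this factorization is unique,
rescaling its factors gives a series whose action by the internal product just
rescales the Zassenhaus elements. The candidate idempotents are the
coefficients of that series, so they act as coordinate projections in the basis
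of Zassenhaus monomials. Orthogonality and the induction can be read off from
this, and primitivity follows from a first order expansion. The argument is a
multiparameter version of the familiar treatment of the Eulerian idempotents
\cite[Section 5.3]{NCSF1}.

The last section is not needed for the main theorem. It applies the same idea
to prove the formula for the Cartan invariants which was conjectured in
\cite{NST}, and established there for $r=2$.

\section{Notations and background}

\subsection{Noncommutative symmetric functions}

Our notations follow \cite{NCSF1}, and numbered references to \cite{NST} are to
its arXiv version. The algebra $\Sym$ is freely generated over $\C$ by elements
$S_n$ of degree $n\ge1$. We put $S_0=1$ and $\sigma_t=\sum_{n\ge0}t^nS_n$. The
ribbon indexed by a composition $I$ is
\begin{equation}\label{ribbon}
R_I=\sum_{J}(-1)^{\ell(I)-\ell(J)}S^J,
\end{equation}
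where $S^J=S_{j_1}S_{j_2}\cdots$, and $J$ runs over the compositions obtained
by adding up consecutive parts of $I$.

We allow infinite sums of homogeneous elements, and we adjoin commuting
indeterminates of degree $0$ to the scalars when needed. The coproduct is the
algebra morphism defined by $\Delta\sigma_1=\sigma_1\otimes\sigma_1$. A series
$h$ with constant term $1$ is \emph{grouplike} if $\Delta h=h\otimes h$.
Exponentials of primitive elements are grouplike, and so are products of
grouplike series.

The internal product $*$ makes each homogeneous component $\Sym_n$ an
associative algebra with unit $S_n$, and vanishes on elements of different
degrees. Apart from this, we only use the grouplike case of the splitting
formula \cite[Prop.~5.2]{NCSF1}:
\begin{equation}\label{split}
(FG)*h=(F*h)(G*h)\qquad\text{if $h$ is grouplike.}
\end{equation}
In other words, $F\mapsto F*h$ is the morphism of graded algebras which sends
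$\sigma_1$ to $h$.

\subsection{The higher order peak algebras}

Fix $r\ge2$ and a primitive $r$-th root of unity $q$. The superscript $(r)$ of
\cite{NST} will be omitted. The $(1-q)$-transform is the endomorphism
$\theta_q$ of the graded algebra $\Sym$ such that
$\theta_q(\sigma_1)=\sigma_q^{-1}\sigma_1$. Set
\begin{equation}
\PP=\theta_q(\Sym),\qquad \GP=\sum_{n\ge0}S_n\PP,\qquad \GP_n=\GP\cap\Sym_n .
\end{equation}
The space $\GP_n$ is the \emph{unital peak algebra of order $r$}. Its stability
under $*$ is due to \cite{ANT}. It plays no role in our proofs, and will be
recovered at the end of Section~\ref{sec-cartan}.

\subsection{Other notations}

A \emph{peak composition} is a sequence $I=(i_0;i_1,\dots,i_k)$, where
$i_0\ge0$ is a multiple of $r$ and $i_1,\dots,i_k$ are positive integers not
divisible by $r$. Its length $\ell(I)$ is the number of its nonzero entries,
and $\bar I=(i_1,\dots,i_k)$. Sorting $\bar I$ in nonincreasing order, with
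$i_0$ left in place, gives a \emph{peak partition} $I\dwna$.

The set of peak partitions of $n$ is denoted by $P_n$. Note that
$\lambda\in P_n$ is determined by $\bar\lambda$. We write $m_\lambda$ for the
product of the factorials of the multiplicities of the parts of $\bar\lambda$.
For a sequence $(a_n)_{n\ge1}$ in an algebra, and for scalars
$(x_i)_{r\nmid i}$, we put
\begin{equation}
a_0=1,\qquad a^I=a_{i_0}a_{i_1}\cdots a_{i_k},\qquad
x^{\bar I}=x_{i_1}\cdots x_{i_k}.
\end{equation}

\section{Idempotents in the higher order peak algebras}

\subsection{The Zassenhaus elements}

Let $a=(a_n)_{n\ge1}$ be a sequence in a graded algebra, with $a_n$ of degree
$n$. Define
\begin{equation}\label{defPi}
\Pi(a)=\Big(\sum_{p\ge0}a_{pr}\Big)\lprod e^{a_i}
      =\sum_{n\ge0}\ \sum_{\lambda\in P_n}\frac{a^\lambda}{m_\lambda},
\end{equation}
the indices $i\ge1$ decreasing from left to right in the product. The term of
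degree $n$ is $a_n$ plus a linear combination of products of at least two
earlier $a_i$. Therefore, \emph{every series with constant term $1$ is equal to
$\Pi(a)$ for exactly one sequence $a$}.

The Zassenhaus elements $\zeta_n$ of level $r$ \cite{NST} are defined by
$\sigma_1=\Pi(\zeta)$. By the same triangularity, they generate $\Sym$ freely.
We write
\begin{equation}
\sigma_1=ZE,\qquad Z=\sum_{p\ge0}\zeta_{pr},\qquad E=\lprod e^{\zeta_i},
\end{equation}
and the elements to be studied are
\begin{equation}
e_\lambda=\frac{\zeta^\lambda}{m_\lambda}\qquad(\lambda\in P_n).
\end{equation}
For example, with $r=2$,
\begin{equation}
\zeta_1=S_1,\qquad \zeta_2=S_2-\frac12S^{11},\qquad
\zeta_3=S_3-S^{21}+\frac13S^{111},
\end{equation}
and the $e_\lambda$ of degree $3$ are $\frac16\zeta_1^3$, $\zeta_2\zeta_1$ and
$\zeta_3$.

\begin{lemma}\label{lem-subst}
(i) The series $Z$ is grouplike, and $\zeta_i$ is primitive for $r\nmid i$.

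(ii) If $h=\Pi(a)$ is grouplike, then $\zeta^I*h=a^I$ for every peak
composition $I$.
\end{lemma}

\Proof
If a morphism of graded algebras $\varphi$ sends $\sigma_1$ to $\Pi(a)$, then
$\Pi(\varphi(\zeta))=\Pi(a)$, so that $\varphi(\zeta_n)=a_n$ by uniqueness.
For (i), take $\varphi=\Delta$: we have
\begin{equation}
\Delta\sigma_1=\sigma_1\otimes\sigma_1
=(Z\otimes Z)\lprod e^{\zeta_i\otimes1+1\otimes\zeta_i},
\end{equation}
and all the degrees occurring in $Z\otimes Z$ are multiples of $r$. For (ii),
take $\varphi(F)=F*h$, which is a morphism by \eqref{split}.
\qed

\begin{lemma}\label{lem-basis}
The algebra $\PP$ is generated by the $\zeta_i$ with $r\nmid i$. The $\zeta^I$,
for $I$ a peak composition of $n$, form a basis of $\GP_n$.
\end{lemma}

\Proof
Since $q^r=1$, multiplying the terms of degree $n$ by $q^n$ does not change
$Z$. Hence $Z$ cancels in $\sigma_q^{-1}\sigma_1$, and
\begin{equation}
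\theta_q(\sigma_1)=\Big(\lprod e^{q^i\zeta_i}\Big)^{-1}\ \lprod e^{\zeta_i}.
\end{equation}
Thus every $\theta_q(S_n)$ is a polynomial in the $\zeta_i$ with $r\nmid i$.
When $r\nmid n$, it is $(1-q^n)\zeta_n$ plus a polynomial in those of smaller
index, and $1-q^n\ne0$. So $\zeta_n\in\PP$ by induction, which proves the first
assertion. Now $\sigma_1=ZE$ and $Z=\sigma_1E^{-1}$ give
$\GP=\sum_{p\ge0}\zeta_{pr}\PP$, whence the second one.
\qed

\subsection{Principal idempotents}

\begin{theorem}\label{thm-idem}
The $e_\lambda$, $\lambda\in P_n$, are orthogonal idempotents of $\GP_n$ with
sum $S_n$. They are primitive idempotents: more precisely,
$e_\lambda*\GP_n*e_\lambda=\C e_\lambda$. Moreover, for every peak composition
$I$ of $n$,
\begin{equation}\label{proj}
\zeta^I*e_\lambda=
\begin{cases}
\zeta^I&\text{if } I\dwna=\lambda,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

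\Proof
The $e_\lambda$ lie in $\GP_n$ by Lemma \ref{lem-basis}, and their sum is $S_n$
by \eqref{defPi}. Take indeterminates $x_i$ ($r\nmid i$), and consider
\begin{equation}\label{defg}
g(x)=Z\lprod e^{x_i\zeta_i}
=\sum_{n\ge0}\ \sum_{\lambda\in P_n}x^{\bar\lambda}e_\lambda .
\end{equation}
This series is grouplike by Lemma \ref{lem-subst}(i), so that
Lemma \ref{lem-subst}(ii) gives
\begin{equation}\label{scale}
\zeta^I*g(x)=x^{\bar I}\zeta^I .
\end{equation}
The coefficient of $x^{\bar\lambda}$ in this identity is \eqref{proj}. In
particular, $e_\mu*e_\lambda=\delta_{\mu\lambda}e_\mu$.

By \eqref{proj} and Lemma \ref{lem-basis}, the space
$e_\lambda*\GP_n*e_\lambda$ is spanned by the $e_\lambda*\zeta^I$ with
$I\dwna=\lambda$. Given such an $I=(\lambda_0;i_1,\dots,i_k)$, set
\begin{equation}
h=Ze^{y_1\zeta_{i_1}}\cdots e^{y_k\zeta_{i_k}},\qquad
x_i=\sum_{s\,:\,i_s=i}y_s,
\end{equation}
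and write $O(y^d)$ for terms of total degree at least $d$ in the indeterminates
$y_s$. Both $h$ and $g(x)$ are equal to
$Z(1+\sum_s y_s\zeta_{i_s})+O(y^2)$. By \eqref{scale}, then,
\begin{equation}
\zeta_{\lambda_0}*h=\zeta_{\lambda_0}+O(y^2),\qquad
\zeta_{\lambda_j}*h=x_{\lambda_j}\zeta_{\lambda_j}+O(y^2)\quad(1\le j\le k).
\end{equation}
As $h$ is grouplike, we may multiply these together by \eqref{split}, and get
$\zeta^\lambda*h=x^{\bar\lambda}\zeta^\lambda+O(y^{k+1})$. The coefficient of
$y_1\cdots y_k$ reads $\zeta^\lambda*\zeta^I=m_\lambda\zeta^\lambda$, that is,
$e_\lambda*\zeta^I=m_\lambda e_\lambda$.
\qed

\subsection{The induction}

Put $T_m=S_m$ if $r\mid m$, and
\begin{equation}\label{defT}
T_m=(-1)^iR_{r^ij}\qquad\text{if } m=ir+j,\quad 0<j<r,
\end{equation}
where $r^ij$ is the composition made of $i$ parts $r$ followed by $j$. Let $<$
be any total order on $P_n$ in which longer partitions come first. The order
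used in \cite{NST} is of this kind.

\begin{theorem}\label{thm-ind}
The $e_\lambda$ are determined by $e_{1^n}=S_1^n/n!$ and by the induction
\begin{equation}\label{ind}
e_\lambda=\frac1{m_\lambda}\,T^\lambda*
\Big(S_n-\sum_{\mu<\lambda}e_\mu\Big).
\end{equation}
\end{theorem}

\Proof
For a series $F$, let $F_{[0]}$ be the sum of its terms of degree divisible by
$r$. Then $(\sigma_1)_{[0]}=ZE_{[0]}$. Expanding the inverse as a geometric
series and comparing with \eqref{ribbon}, we find
\begin{equation}\label{genT}
1+\sum_{r\,\nmid\, m}T_m
=1+\Big(\sum_{p\ge0}S_{pr}\Big)^{-1}\sum_{r\,\nmid\, m}S_m
=\big((\sigma_1)_{[0]}\big)^{-1}\sigma_1=(E_{[0]})^{-1}E .
\end{equation}
Hence $T_m\in\PP$ for $r\nmid m$, and $T^\lambda\in\GP_n$.

For $m\ge1$, the elements $T_m$, $S_m$ and $\zeta_m$ agree modulo products of
at least two elements of positive degree. Therefore $T^\lambda-\zeta^\lambda$
is a linear combination of monomials in $\zeta_1,\zeta_2,\dots$ with more than
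$\ell(\lambda)$ factors. By Lemma \ref{lem-basis}, the monomials which occur
are of the form $\zeta^I$ with $I$ a peak composition, and $I\dwna<\lambda$ by
the choice of the order. By \eqref{proj}, right $*$-multiplication by
$S_n-\sum_{\mu<\lambda}e_\mu$ kills all of them and fixes $\zeta^\lambda$. This
is \eqref{ind}. The initial value comes from $\zeta_1=S_1$.
\qed

\medskip
For example, with $r=2$ we have $T_3=S_3-S^{21}=\zeta_3-\frac13\zeta_1^3$, and
the last step of the induction in degree $3$ discards the term in $\zeta_1^3$.

The sign in \eqref{defT} is not printed in the arXiv version of \cite{NST}. It
is the normalization assumed in the proof given there, where $S_m$ has
coefficient $1$ in $T_m$. It cannot be dropped: in the above example, the
induction would return $-\zeta_3$, which is not idempotent.

\subsection{Comparison with earlier works}

For $r>n$, we have $\GP_n=\Sym_n$ and $T^\lambda=S^\lambda$, so that
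Theorems \ref{thm-idem} and \ref{thm-ind} include the results on descent
algebras of type $A$ of \cite[Theorems 3.1 and 3.3]{NST}.

The elements $\zeta_n$, and the statement of Lemma \ref{lem-subst}(i), come from
\cite{NST}. The first two equalities of \eqref{genT} go back to
\cite[Section 3.2]{KT}. For descent algebras, the analogue of \eqref{proj}
belongs to the theory of Garsia and Reutenauer \cite{GR}, extended to arbitrary
sequences of Lie idempotents in \cite{NCSF2}. In \cite{NST}, orthogonality is
deduced from that theory, by splitting the $e_\lambda$ into idempotents of
$\Sym_n$ attached to an auxiliary sequence of Lie idempotents. The induction is
obtained separately, by computing the products $T^I*\zeta^\lambda$ with the
iterated coproduct. Here, both come from the single identity \eqref{scale}.

The use of \eqref{split} to extract idempotents from a grouplike series with
one parameter is standard: see \cite[Section 5.3]{NCSF1} for the Eulerian
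idempotents, and \cite{JP} for the Eulerian peak algebras and the run algebras.
What we add is one parameter for each factor of $\sigma_1$, the action being
identified by uniqueness of the factorization. For $r=2$, other systems of
primitive idempotents are obtained from type $B$ in \cite{ANO,ABR}.

\section{Cartan invariants}\label{sec-cartan}

In this section, words are written on the alphabet of positive integers not
divisible by $r$, and the \emph{weight} $|w|$ of a word is the sum of its
letters. For a finite multiset $M$ of Lyndon words, let $c(M)$ be the partition
formed by all the letters of its words. Let $d(M)$ be the partition formed by
those of their weights which are not divisible by $r$.

By Lemma \ref{lem-basis}, $\PP$ is the enveloping algebra of the free Lie
algebra on the $\zeta_i$, $r\nmid i$. This Lie algebra has a basis $(b_w)$
indexed by Lyndon words, where $b_w$ is a bracketing of the $\zeta_i$
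corresponding to the letters of $w$ \cite{Reu}. The $b_w$ are primitive by
Lemma~\ref{lem-subst}(i). As in the case of descent algebras \cite{GR}, the
Cartan invariants will be read on a Poincar\'e--Birkhoff--Witt basis.

\begin{theorem}\label{thm-cartan}
For $\mu,\nu\in P_n$, the dimension of $e_\nu*\GP_n*e_\mu$ is the number of
multisets $M$ of Lyndon words such that $c(M)=\bar\mu$ and $d(M)=\bar\nu$.
\end{theorem}

\Proof
Take an indeterminate $t_w$ for each Lyndon word, and set
\begin{equation}
Y=Z\prod_{w\,:\ r\,\mid\,|w|}e^{t_wb_w},\qquad
a_i=\sum_{|w|=i}t_wb_w\quad(r\nmid i),
\end{equation}
the product being taken in any fixed order. Define $B_M\in\PP$ by
\begin{equation}
h:=Y\lprod e^{a_i}=Z\sum_Mt^MB_M,\qquad t^M=\prod_{w\in M}t_w .
\end{equation}
Each $B_M$ is a linear combination, with positive coefficients, of products of
the $b_w$, $w\in M$, taken in various orders. Modulo products of fewer Lie
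elements, it is thus a nonzero multiple of the Poincar\'e--Birkhoff--Witt
monomial indexed by $M$. Hence the $B_M$ form a basis of $\PP$, and the
$\zeta_{pr}B_M$ form a basis of $\GP$.

The series $h$ is grouplike. It is equal to $\Pi(a)$, if we let $a_{pr}$ be the
term of degree $pr$ of $Y$. Lemma \ref{lem-subst}(ii) and \eqref{defg} give
\begin{equation}
g(x)*h=Y\lprod e^{x_ia_i}=Z\sum_Mx^{d(M)}t^MB_M .
\end{equation}
Let $\zeta_{pr}B_M$ be a basis element of degree $n$. Comparing the
coefficients of $x^{\bar\nu}t^M$ in degree $n$, we see that left
$*$-multiplication by $e_\nu$ fixes it if $d(M)=\bar\nu$, and kills it
otherwise. By \eqref{proj}, right $*$-multiplication by $e_\mu$ fixes it if
$c(M)=\bar\mu$, and kills it otherwise. So the $\zeta_{\mu_0}B_M$ with
$c(M)=\bar\mu$ and $d(M)=\bar\nu$ form a basis of $e_\nu*\GP_n*e_\mu$.
\qed

\medskip
We now recall the bijection of Gessel and Reutenauer \cite[Section 3]{GeRe}.
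Let $u=u_1\cdots u_k$ be a word with standardized permutation $\tau$. Replace
each cycle $(j,\tau(j),\dots)$ of $\tau$ by the circular word
$(u_j,u_{\tau(j)},\dots)$. This defines a bijection from words onto finite
multisets of primitive circular words, that is, of Lyndon words, and it
preserves the multiset of letters. Theorem \ref{thm-cartan} therefore takes the
following form, which is \cite[Conjecture 5.5]{NST}. The case $r=2$ was deduced
in \cite{NST} from the Cartan invariants of type $B$ \cite{Ber}.

\begin{corollary}
The dimension of $e_\nu*\GP_n*e_\mu$ is the number of distinct rearrangements
$u$ of $\bar\mu$ with the following property: the sums of the letters of $u$
along the cycles of its standardized permutation, with the multiples of $r$
removed, are the parts of $\bar\nu$.
\end{corollary}

For example, let $r=3$ and $\mu=(0;2,1,1)$. The words $112$, $121$, $211$
correspond to the multisets $\{1,1,2\}$, $\{1,12\}$, $\{112\}$, and contribute
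respectively to $\nu=(0;2,1,1)$, $(3;1)$, $(0;4)$. This agrees with the matrix
$C_4^{(3)}$ tabulated in \cite{NST}.

Finally, with $h$ as in the proof of Theorem \ref{thm-cartan}, the coefficients
of $\zeta^I*h=a^I$ lie in $\GP$ for every peak composition $I$, and the
coefficients of $h$ span $\GP$. This shows again that $\GP_n$ is stable under
the internal product.

\end{document}
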